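\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rad}{rad}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sub}{\subseteq}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\title{Overgroups of ring extension subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
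Let $S$ be a finite projective algebra over a commutative ring $R$, and let $n\ge3$. We describe the subgroups of $\Aut_R(S^n)$ that contain $E(n,S)$. If the left ideals of all fibres of $S$ are generated by fewer than $n$ elements, then every such subgroup lies between $E(n,B)$ and its normaliser for a unique ring $S\sub B\sub\End_R(S)$. This covers all separable, monogenic and Dedekind extensions, whatever their degree. For commutative $S$ we show that the same condition on the closed fibres is necessary.
\end{abstract}

\maketitle

\section{Introduction}

One of the classes in Aschbacher's theorem \cite{A} on subgroups of finite classical groups, the class $C_3$, consists of the stabilisers of vector space structures over extension fields. Over a ring, the analogues of Aschbacher's groups are far from maximal, and Vavilov's programme asks for the lattices of their overgroups instead (see the survey \cite{VS}). Answers are known, for example, for block-diagonal subgroups \cite{BV}, for split orthogonal groups \cite{VP}, and for certain Levi subgroups of exceptional groups \cite{G}.

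For the class $C_3$ the problem reads as follows. Given an extension $S$ of degree $m$ of a commutative ring $R$, describe the groups $H$ such that
$$
E(n,S)\le H\le\GL(nm,R).
$$
Li \cite{Li} solved it for fields and division rings. The split extension $S=R\times\dots\times R$ is covered by Borevich and Vavilov \cite{BV}. Hoi and Nhat computed the normaliser of $E(n,S)$ in \cite{NH}, and described the overgroups for $S=R[\sqrt d]$, where $R$ is a product of fields, in \cite{HN}. As far as we know, the general problem has remained open, even for quadratic extensions.

Put $M=\End_R(S)$ and $G=\GL(n,M)=\Aut_R(S^n)$. Each ring between $S$ and $M$ gives an overgroup of $E(n,S)$. We say that the {\it standard description}, or {\it sandwich classification}, holds if for every overgroup $H$ there is a unique ring $S\sub B\sub M$ with
$$
E(n,B)\le H\le N_G(E(n,B)).
$$

Let $d$ be the largest number of generators needed for a left ideal in a fibre of $S$. We prove the standard description for $n\ge\max(3,d+1)$. The ring $R$ is arbitrary, and $S$ need not be commutative. For separable, monogenic and Dedekind extensions $d=1$, so the only condition is $n\ge3$.

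The bound is exact. If $S$ is commutative and the residue fields of $R$ at maximal ideals are perfect, then for $n\ge3$ the standard description holds {\it if and only if} $n>d$. The value $n=2$ has to be excluded already for $S=R$, because $E(2,R)$ need not be normal in $\GL(2,R)$.

Two earlier works are particularly relevant.

\begin{itemize}
\item Our method comes from Gvozdevsky's paper \cite{G}. There, root type elements of an overgroup are pushed into a parabolic subgroup by the $A_2$-proof of Vavilov and Gavrilovich \cite{VG}. The level is shown to survive reduction modulo an ideal, and the normaliser is identified with a transporter. For ring extensions, one step of the $A_2$-proof fixes only one of the $m$ columns that have to be fixed. We therefore iterate it, in the spirit of Li's induction over fields. The main new ingredients are Propositions~\ref{disjoint} and~\ref{smallrank}, which keep the iteration outside the normaliser.

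\item Following Nori, Chatterji and Venkataramana \cite{CV} ask when a Zariski dense subgroup of a lattice that contains a smaller lattice of higher rank is itself a lattice. This is not always so \cite{DGK}. Our proof gives a positive answer for $\SL(n,\cO_F)\le\SL(nm,\Z)$, where $n\ge 3$ and $F$ is any number field of degree $m$. The dimension condition of \cite{CV} holds for these pairs only if $m\le2$.
\end{itemize}

\section{Basic notation}

\subsection{Rings and groups}\label{models}
Throughout, $n\ge3$, the ring $R$ is commutative, and $S$ is an associative unital $R$-algebra that is finitely generated and projective as a module. It is embedded into $M=\End_R(S)$ by left multiplications. We write $e_{ij}$ for the matrix units and put $t_{ij}(c)=1+ce_{ij}$. The group $E(n,B)$ is generated by all $t_{ij}(b)$ with $i\ne j$ and $b\in B$. Commutators are $[x,y]=xyx^{-1}y^{-1}$.

The ring $R$ is a directed union of finitely generated subrings $R_0$ over which $S$ has compatible finite projective models $S_0$. Then $M$ is the union of its subrings $M_0=\End_{R_0}(S_0)$.

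\subsection{Fibres}
The {\it fibre} of $S$ at a prime $\p$ of $R$ is $S\otimes_Rk(\p)$, where $k(\p)$ is the residue field. Let $d(S/R)$ be the least $d$ such that every left ideal of every fibre is generated by $d$ elements. For a commutative Artinian ring, this invariant is the Dilworth number of \cite{W}.

If $S$ is separable over $R$, or generated by one element, or a Dedekind domain, then all left ideals of the fibres are principal. If $S$ has rank $m\ge2$, then $d(S/R)\le m-1$.

\subsection{Matrices}
The standard columns and rows are $e_i$ and $e_i^*$. Let $B$ be a subring of a ring $C$. A row or a column is {\it basic} if it is a row or a column of an invertible matrix over $B$.

Suppose that $C$ is Artinian, and let $x$ be a rectangular matrix over $C$. Its rows generate a left $C$-module and its columns generate a right $C$-module. The {\it weight} $\wt x$ is the sum of the lengths of these two modules. Multiplication by a matrix on either side does not increase the weight.

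For a square matrix $y$ with $y^2=0$ put
$$
\delta_y(x)=(1+y)x(1-y)-x=yx-xy-yxy.
$$
If also $y'^2=yy'=y'y=0$, then
\begin{equation}\label{polar}
\delta_y\delta_{y'}(x)=-(yxy'+y'xy).
\end{equation}

\section{Lemmas on modules}

In this section $K$ is a commutative Noetherian local ring with residue field $k$, and $B\sub C$ are $K$-algebras. We consider the following condition.
\begin{itemize}
\item[$(*)$] The algebra $C$ has finite length over $K$, and every $B$-submodule of every simple left $C$-module is generated by $n-1$ elements.
\end{itemize}

\begin{lem}\label{modules}
Assume $(*)$.
\begin{enumerate}
\item Condition $(*)$ also holds for $B\sub C'$, where $C'$ is any intermediate algebra; for $B'\sub C/I$, where $B'$ contains the image of $B$; and for the opposite algebras.
\item If the $B$-module spanned by $w_1,\dots,w_r$ can be generated by $r-1$ elements, then $\sum a_iw_i=0$ for some basic row $(a_1,\dots,a_r)$.
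\item For every nonzero $x\in\Mat_n(C)$ there are a basic row $a$ and a basic column $z$ with $\wt(ax)<\wt x$ and $\wt(xz)<\wt x$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A simple $C'$-module is a subquotient of $C$, hence of a simple $C$-module. This proves the first claim, and the second is clear.

Write $B/\rad B=\prod\Mat_{q_j}(D_j)$, where the $D_j$ are division rings. By Nakayama's lemma, $(*)$ says that the $j$th simple $B$-module has multiplicity at most $(n-1)q_j$ in every semisimple $B$-subquotient of a simple $C$-module. This property is preserved by $k$-duality, and the simple right $C$-modules are the duals of the simple left ones.

(2) Let $P$ be a projective cover of the module in question. Then $B^r=P\oplus P_1$, where $P_1$ lies in the kernel of $a\mapsto\sum a_iw_i$. Also $B^{r-1}\simeq P\oplus P_2$. By the Krull--Schmidt theorem $P_1\simeq P_2\oplus B$. Hence $B^r$ has a basis whose last element lies in $P_1$.

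(3) Apply (2) to the images of the $n$ rows of $x$ in a simple quotient of the $C$-module that they generate. This gives $a$. The column $z$ is obtained from the opposite algebras.
\end{proof}

\begin{lem}\label{commuting}
Assume $(*)$. Let $W$ be a simple left $C$-module, and let $\Lambda'=g\Mat_n(B)g^{-1}$ with $g\in\GL(n,C)$. Suppose that $Y$ carries commuting actions of $B$ and $\Lambda'$, that $Y$ is a $B$-subquotient of $W$, and that $Y^{n-1}$ is a $\Lambda'$-subquotient of $W^n$. Then $Y=0$.
\end{lem}

\begin{proof}
Otherwise we may assume that $Y$ is simple for the joint action. Then it is semisimple and isotypic for each action separately. Let $B$ act through $\Mat_q(D)$, and let $\Lambda'$ act through $\Mat_{nq'}(D')$, where $D$ and $D'$ are division rings.

The diagonal matrix units of each of these two algebras split $Y$ into nonzero submodules over the other. So $Y$ has length at least $nq'$ over $B$, and at least $q$ over $\Lambda'$. By $(*)$ we get $nq'\le(n-1)q$.

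Under Morita equivalence, $\Lambda'$-subquotients of $W^n$ correspond to $B$-subquotients of $W$. Applying $(*)$ to $Y^{n-1}$, we get $(n-1)q\le(n-1)q'$. The two inequalities are incompatible.
\end{proof}

\section{Level computation}

For $E(n,S)\le H\le G$ we define the {\it level} of $H$ by
$$
\lev(H)=\{c\in M\colon t_{12}(c)\in H\}.
$$

\begin{lem}\label{level}
The level is a subring of $M$ containing $S$, and $E(n,\lev(H))\le H$. If $S\sub B\sub M$ is a ring and $E(n,B)\le H\le N_G(E(n,B))$, then $B=\lev(H)$.
\end{lem}

\begin{proof}
For distinct $i,j,l$ we have $[t_{ij}(c),t_{jl}(c')]=t_{il}(cc')$. Hence the pair $(1,2)$ in the definition can be replaced by any other, and the level is a ring. For the last claim, let $c\in\lev(H)$. Then $t_{13}(c)=[t_{12}(c),t_{23}(1)]\in E(n,B)$, so $c\in B$.
\end{proof}

\section{The statement of the main results}

\begin{thm}\label{sandwich}
Let $S$ be a finite projective algebra over a commutative ring $R$. Assume that $n\ge3$ and $n>d(S/R)$. Then for every group $H$ with $E(n,S)\le H\le G=\Aut_R(S^n)$ there is a unique ring $S\sub B\sub\End_R(S)$ such that
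$$
E(n,B)\le H\le N_G(E(n,B)).
$$
\end{thm}

By Lemma~\ref{level}, only the right inclusion for $B=\lev(H)$ needs a proof. The upper end of each sandwich can be computed without any assumption on the fibres.

\begin{thm}\label{normaliser}
For $n\ge3$ and every ring $S\sub B\sub M$ we have
$$
N_G(E(n,B))=\{g\in G\colon g\Mat_n(B)g^{-1}=\Mat_n(B)\}.
$$
\end{thm}

The next result is a converse to Theorem~\ref{sandwich}.

\begin{thm}\label{converse}
Let $S$ be commutative and $n\ge3$. Suppose that, for some maximal ideal $\m$ of $R$, the ring $S/\m S$ has an ideal that cannot be generated by $n-1$ elements. Then the standard description fails.
\end{thm}

\begin{cor}\label{criterion}
Let $n\ge3$ and $R\ne0$.
\begin{enumerate}
\item The standard description holds for all $R$-algebras of rank $m$ if and only if $n\ge m$.
\item Let $S$ be commutative, and let $R/\m$ be perfect for every maximal ideal $\m$. (This is so if $R$ is finitely generated or contains $\Q$.) Then the standard description holds if and only if $n>d(S/R)$.
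\end{enumerate}
\end{cor}

\section*{Agreement}

In Sections \ref{roottype}--\ref{small}, unless stated otherwise, $R$ is Noetherian, $\p$ is a prime of $R$, $K=R_\p$ and $k=k(\p)$. The letter $s$ denotes an element of $R\setminus\p$. Further, $C$ is a $K$-algebra that is finitely generated as a module, and $\Gamma$ is a subgroup of $\GL(n,C)$ that contains $t_{ij}(sR)$ for all $i\ne j$ and some $s$.

Transposition replaces $C$ by its opposite. So each statement about rows has a dual statement about columns, and we prove only one of the two.

\section{Root type elements}\label{roottype}

An overgroup cannot be localised, but we can keep track of its one-parameter subgroups. They replace the root type elements of \cite{G}. Call a matrix $x\in\Mat_n(C)$ {\it admissible} if $x^2=0$ and $1+sRx\sub\Gamma$ for some $s$.

\begin{lem}\label{rules}
Let $x$ and $y$ be admissible.
\begin{enumerate}
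\item All $K$-multiples and all $\Gamma$-conjugates of $x$ are admissible.
\item If $xy=yx=0$, then $x+y$ is admissible.
\item If $yx=0$, then $xy$ is admissible.
\end{enumerate}
\end{lem}

\begin{proof}
Items (1) and (2) are immediate. In (3), $[1+\alpha x,1+\beta y]=1+\alpha\beta xy$ for $\alpha,\beta\in R$.
\end{proof}

It follows that the set $B=\{c\in C\colon ce_{ij}\text{ is admissible}\}$ does not depend on $i\ne j$ and is a $K$-subalgebra. We call it the {\it local level} of $\Gamma$, and put
$$
\Lambda=\Mat_n(B),\qquad N=\{g\in\Gamma\colon g\Lambda g^{-1}=\Lambda\}.
$$
The ring $B$ is semilocal, so $\GL(n,B)$ is generated by elementary and diagonal matrices.

\begin{lem}\label{basis}
For $h\in\GL(n,B)$, the group $h^{-1}\Gamma h$ satisfies the Agreement and has local level $B$. In particular, if $z$ is a column and $a$ is a row over $B$, one of them is basic, and $az=0$, then $za$ is admissible.
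\end{lem}

\begin{proof}
It suffices to show that $h(be_{ij})h^{-1}$ is admissible when $b\in B$ and $h$ is elementary or diagonal. Indeed, the local level then does not decrease under conjugation by $h$, and the same applies to $h^{-1}$.

The diagonal case is clear. Let $h=t_{lq}(\beta)$. If $(i,j)\ne(q,l)$, use Lemma~\ref{rules}(2). If $(i,j)=(q,l)$, write $be_{ij}=(be_{ir})e_{rj}$ with $r\ne i,j$, and apply Lemma~\ref{rules}(3) to the conjugates of the two factors.

For the last claim we may now assume that $a=e_n^*$. Then $za=\sum_{i<n}z_ie_{in}$ is admissible by Lemma~\ref{rules}(2).
\end{proof}

We refer to conjugation by an element of $\GL(n,B)$ as a {\it change of basis}.

\section{Extraction of elementary transvections}

\subsection{Extraction from the stabiliser of a column}

\begin{prop}\label{extraction}
If $g\in\Gamma$ fixes a basic column or a basic row, then $g\in\GL(n,B)$. Consequently, if $x$ is admissible, and $xz=0$ or $ax=0$ for a basic column $z$ or a basic row $a$, then $x\in\Lambda$.
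\end{prop}

\begin{proof}
We may assume that $ge_1=e_1$. For $j\ge2$ the matrix $g^{-1}e_{1j}g=\sum_{l\ge2}g_{jl}e_{1l}$ is admissible. Multiply it on the right by $e_{lq}$, where $q\ne1,l$. By Lemma~\ref{rules}(3) we get $g_{jl}\in B$ for all $j,l\ge2$. The same holds for $g^{-1}$.

Hence $g=th$, where $h\in\GL(n,B)$ and $t=1+\sum_{j\ge2}c_je_{1j}$. For distinct $j,l\ge2$ the matrix
$$
g(h^{-1}e_{jl}h)g^{-1}=te_{jl}t^{-1}=e_{jl}+c_je_{1l}
$$
is admissible by Lemma~\ref{basis}. Subtracting $e_{jl}$, we get $c_j\in B$.

For the second claim, take $g=1+sx$.
\end{proof}

\subsection{Reduction modulo an ideal}

\begin{lem}\label{reduction}
Let $I$ be an ideal of $C$ contained in $B$. Then the image of $\Gamma$ in $\GL(n,C/I)$ has local level $B/I$.
\end{lem}

\begin{proof}
Let $c+I$ belong to that level. Then $\Gamma$ contains an element $g=t_{12}(sc)h$ with $h\equiv1\pmod I$. Since $h\in\GL(n,B)$, the matrix $g(h^{-1}e_{23}h)g^{-1}=e_{23}+sce_{13}$ is admissible. So $c\in B$.
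\end{proof}

\section{The normaliser of the subgroup $E(n,B)$}

The following proof is a localisation argument of the kind introduced in \cite{Su}.

\begin{proof}[Proof of Theorem~\ref{normaliser}]
Here $R$ is arbitrary. The group $E(n,B)$ generates the ring $\Mat_n(B)$, which gives one inclusion.

Conversely, let $g$ normalise $\Mat_n(B)$, and let $x=g(be_{ij})g^{-1}$ with $b\in B$ and $i\ne j$. We must show that $1+x\in E(n,B)$. Replacing $R$ by $R_0$ and $B$ by $B\cap M_0$ as in Subsection~\ref{models}, we may assume that $R$ is Noetherian. The set $\{r\in R\colon 1+rRx\sub E(n,B)\}$ is an ideal, so it suffices to show that it lies in no prime $\p$.

Any two full systems of $n\times n$ matrix units in a semilocal ring are conjugate. Indeed, for finitely generated projective modules, $P^n\simeq P'^n$ implies $P\simeq P'$, as one sees modulo the radical. Hence over $B_\p$ we have $x=h(b'e_{ij})h^{-1}$, where $h\in\GL(n,B_\p)$ and $b'\in B_\p$.

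Choose $s_0\notin\p$ that annihilates the kernel of $B\to B_\p$. Then $s_0B$ embeds into $B_\p$. Let $\Delta$ be the group generated by all $t_{lq}(s_0B)$. Its image in $\GL(n,B_\p)$ has local level $B_\p$. By Lemma~\ref{basis} there is $s\in s_0R\setminus\p$ such that each element of $1+sRx$ has the same image as some element of $\Delta$. Both elements are congruent to $1$ modulo $s_0B$, so they are equal. Thus $1+sRx\sub E(n,B)$.
\end{proof}

We return to the Agreement. The next statement takes the place of the computation of the transporter in \cite{G}.

\begin{prop}\label{transporter}
Assume $(*)$, and let $\Lambda'=g\Lambda g^{-1}$ with $g\in\Gamma$. If $\Gamma\cap\Lambda$ normalises $\Lambda'$, or $\Gamma\cap\Lambda'$ normalises $\Lambda$, then $\Lambda'=\Lambda$.
\end{prop}

\begin{proof}
Conjugation by $g^{-1}$ reduces the second case to the first. In the first case, for each $y=be_{ij}$ with $b\in B$ and $i\ne j$, the $K$-module $\Lambda'$ is stable under some $\delta_{sy}$. So for $x\in\Lambda'$, the relation $xy=0$ implies $yx\in\Lambda'$, and $yx=0$ implies $xy\in\Lambda'$. Hence the set
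$$
\fa=\{c\in C\colon ce_{ij}\in\Lambda'\}
$$
does not depend on $i\ne j$ and is a $B$-bimodule.

Let $x\in\Lambda'$, and let $i,j,l$ be distinct. By \eqref{polar} we have $x_{lj}e_{il}+x_{li}e_{jl}\in\Lambda'$. Multiplying on the left by $e_{ij}$, we get $x_{li}\in\fa$. Thus all off-diagonal entries of elements of $\Lambda'$ lie in $\fa$.

Applying this to the $(i,j)$ entry of $\delta_{sbe_{ij}}(x)$, we obtain
$$
bx_{jj}\equiv x_{ii}b\pmod\fa\qquad(b\in B,\ i\ne j).
$$
Applying it to $x\cdot ce_{ij}$ and $ce_{ij}\cdot x$ with $c\in\fa$, we see that $\fa$ is an ideal of the algebra $C'$ generated by $B$ and all entries of elements of $\Lambda'$.

Suppose that $\fa\ne C'$, and let $Y$ be a simple $C'/\fa$-module. It is a $C'$-subquotient of a simple $C$-module. An element $x\in\Lambda'$ acts on $Y^n$ coordinatewise by $x_{11}$, and this action on $Y$ commutes with $B$. This contradicts Lemma~\ref{commuting}. So $B\sub\fa$, whence $\Lambda\sub\Lambda'$. These two algebras have the same length, so they coincide.
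\end{proof}

\section{Intersections of conjugate subalgebras}

The core of Theorem~\ref{sandwich} is the following local statement.

\begin{thm}\label{local}
If the local level $B$ of $\Gamma\le\GL(n,C)$ satisfies $(*)$, then $\Gamma$ normalises $\Mat_n(B)$.
\end{thm}

Until the end of Section~\ref{small}, we assume that $\Gamma$ is a counterexample in which $C$ has the least possible length. The symbol $\Lambda'$ stands for any conjugate $g\Lambda g^{-1}$ with $g\in\Gamma\setminus N$. Its basic rows and columns are, by definition, $ag^{-1}$ and $gz$, where $a$ and $z$ are basic. All the preceding results hold for $\Lambda'$ by conjugation.

\begin{lem}\label{minimal}\leavevmode
\begin{enumerate}
\item If $B\sub C'\subsetneq C$ is a subalgebra, then $\Gamma\cap\GL(n,C')\le N$.
\item The algebras $\Lambda$ and $\Lambda'$ generate $\Mat_n(C)$.
\item For a nonzero ideal $I$ of $C$, the image of $\Gamma$ modulo $I$ has local level $C/I$.
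\item Let $I$ be an ideal of $C$. If $I\sub B$ or $I^2=0$, then $B\cap I=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Item (1) follows from minimality and Lemma~\ref{modules}(1). The algebra generated by $\Lambda$ and $\Lambda'$ has the form $\Mat_n(C')$, so (2) follows from (1) and Proposition~\ref{transporter}.

In (3), the image of $\Gamma$ normalises the matrix algebra over its local level, by minimality. That algebra therefore contains the images of $\Lambda$ and $\Lambda'$, and we apply (2).

We prove (4). If $0\ne I\sub B$, then (3) and Lemma~\ref{reduction} give $B=C$, which is impossible in a counterexample. Now let $I\ne0$ and $I^2=0$. Take $b\in B\cap I$ and $c\in C$. By (3), some $g\in\Gamma$ is congruent to $t_{12}(sc)$ modulo $I$. Then $g(be_{23})g^{-1}=be_{23}+scbe_{13}$ is admissible, so $cb\in B$. Dually, $bc\in B$. Hence $B\cap I$ is an ideal of $C$, and it vanishes by the first case.
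\end{proof}

Call $x\in\Lambda\cup\Lambda'$ {\it left singular} if $ax=a'x=0$ for some basic rows $a$ of $\Lambda$ and $a'$ of $\Lambda'$. Define {\it right singular} elements dually.

\begin{prop}\label{disjoint}
Every left or right singular element is zero.
\end{prop}

\begin{proof}
Let $x\in\Lambda$ be left singular, let $a$ be any basic row of $\Lambda$ with $ax=0$, and let $z_0\in B^n$. The matrix $xz_0a\in\Lambda$ is left singular. It is admissible by Lemma~\ref{basis}, so it lies in $\Lambda'$ by Proposition~\ref{extraction}. We call the passage from $x$ to $xz_0a$ a {\it move}. There are dual moves for right singular elements, and there are moves with $\Lambda$ and $\Lambda'$ interchanged.

Suppose that the proposition fails. After one move we get a nonzero singular element of $\Lambda\cap\Lambda'$. Let $\cS$ be the set of such elements (left or right singular) that have the least weight. Then $\cS\cup\{0\}$ is closed under moves.

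{\bf Step 1.} {\it Every $x\in\cS$ is both left and right singular.}

Let $x$ be left singular, with $ax=0$ as above. By Lemma~\ref{modules}(3) there is a basic column $z$ with $\wt(xz)<\wt x$. Then $xza=0$ by minimality, so $xz=0$. The same argument works for $\Lambda'$.

{\bf Step 2.} {\it There is an ideal $J$ of $B$ such that $\cS\sub\Mat_n(J)$ and the additive span of $\cS$ contains $Je_{ij}$ for all $i\ne j$.}

Fix $x\in\cS$, and let $X\sub B$ be the set of all $a_0xz_0$, where $a_0$ is a row and $z_0$ is a column over $B$. We claim that
\begin{equation}\label{spread}
h(Xe_{ij})h^{-1}\sub\cS\cup\{0\}
\end{equation}
for all $h\in\GL(n,B)$ and $i\ne j$.

First choose $h$ with $e_n^*h^{-1}x=0$. By Step 1, two moves take $x$ to $(he_1)a_0xz_0(e_n^*h^{-1})$, unless this matrix is zero. This gives \eqref{spread} for this $h$ and $(i,j)=(1,n)$. A move can change either index, so for any given $h$ the inclusion for one pair $(i,j)$ implies it for all pairs. Finally, the left-hand side of \eqref{spread} does not change when $h$ is multiplied on the right by $t_{ij}(\beta)$, $\beta\in B$, or by a diagonal matrix. The claim follows.

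Now take for $J$ the additive span of all the sets $X$.

{\bf Step 3.} In this step, products of sets stand for their additive spans. By Step 2,
$$
\Lambda\cS=\cS\Lambda=\Mat_n(J),\qquad\cS\cS=\Mat_n(J^2),
$$
and similar identities hold for $\Lambda'$. So $\cS\cS$ is an ideal of both algebras, and hence of $\Mat_n(C)$ by Lemma~\ref{minimal}(2). By Lemma~\ref{minimal}(4), $\cS\cS=0$.

The same identities give $\Mat_n(C)\cS=\cS\Mat_n(C)$. So the ideal generated by $\cS$ has square zero. It meets $\Lambda$ nontrivially, which contradicts Lemma~\ref{minimal}(4).
\end{proof}

\section{An $A_2$-proof}

For a basic row $a$ let $P(a)$ be the set of all elements $1+za\in\Gamma$ with $z\in B^n$ and $az=0$. For a basic column $z$ define $P(z)$ in the same way, letting $a$ vary. The next proposition shows that a step of the $A_2$-proof can always be made without falling into $N$.

\begin{prop}\label{A2}
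Let $g\in\Gamma\setminus N$, let $a$ be a basic row, and let $z$ be a basic column. Then:
\begin{enumerate}
\item neither $g^{-1}P(a)g$ nor $g^{-1}P(z)g$ is contained in $N$;
\item $agz\ne0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Assume the contrary. By duality and a change of basis, we may suppose that $P(e_n^*)$ normalises $\Lambda'=g\Lambda g^{-1}$. Let $\cL$ be the left ideal of $\Lambda'$ formed by the matrices whose first $n-1$ columns vanish.

{\bf Case 1.} $\cL\ne0$.

Take a nonzero $x\in\cL$ of least weight. Since $\delta_{se_{1n}}(x)=se_{1n}x$, we have $e_{1n}x\in\cL$. If this matrix is nonzero, replace $x$ by it. In either case we now have $e_n^*x=0$.

By Lemma~\ref{modules}(3) there is a basic row $a'$ of $\Lambda'$ with $\wt(a'x)<\wt x$. For a basic column $z'$ of $\Lambda'$ we have $z'a'x\in\cL$, so $a'x=0$ by minimality. Thus $x$ is left singular, which contradicts Proposition~\ref{disjoint}.

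{\bf Case 2.} $\cL=0$.

Let $x\in\Lambda'$. For distinct $i,j<n$, formula \eqref{polar} gives $x_{nj}e_{in}+x_{ni}e_{jn}\in\cL$. Hence $x_{nj}=0$ for $j<n$.

Now let $y=be_{jn}$ with $b\in B$ and $j<n$. For a suitable $s$, the matrix $\delta_{sy}(x)=s(yx-xy)$ lies in $\cL$, so $x$ commutes with $y$. This means that $x_{ij}=0$ for $i\ne j$, and that $x_{jj}b=bx_{nn}$.

So for a simple $C$-module $W$, the algebra $\Lambda'$ preserves $W^{n-1}\times0$. It acts there coordinatewise by $x_{11}$, which commutes with $B$. This contradicts Lemma~\ref{commuting}.

(2) If $agz=0$, then $g^{-1}P(a)g$ fixes $z$. By Proposition~\ref{extraction} it lies in $N$, contrary to (1).
\end{proof}

\begin{lem}\label{simple}
The algebra $C$ is simple.
\end{lem}

\begin{proof}
First we show that $B+I=C$ for every nonzero ideal $I$. Suppose that $c\notin B+I$. By Lemma~\ref{minimal}(3), some $g\in\Gamma$ is congruent to $t_{12}(sc)$ modulo $I$. The $(1,3)$ entry of $ge_{23}g^{-1}$ shows that $g\notin N$. But $g$ commutes with $P(e_1)$ modulo $I$. Hence $g^{-1}P(e_1)g$ lies in $\GL(n,B+I)$, and so in $N$ by Lemma~\ref{minimal}(1). This contradicts Proposition~\ref{A2}.

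Suppose that $C$ is not simple. Then every simple $C$-module has a nonzero annihilator, and so it is simple over $B$.

For $g\in\Gamma$ let $L(g)$ be the left ideal of $C$ generated by the entries of $ge_1-e_1$. Choose $g\notin N$ with $L(g)$ minimal. By Proposition~\ref{extraction}, $L(g)\ne0$. Let $L_1$ be a maximal $C$-submodule of $L(g)$.

The images of $g_{21},\dots,g_{n1}$ in $L(g)/L_1$ span a cyclic $B$-module, and $n-1\ge2$. By Lemma~\ref{modules}(2) there is a basic row $a=(0,a_2,\dots,a_n)$ with $age_1\in L_1$. For $g_1=g^{-1}(1+za)g\in g^{-1}P(a)g$ we have
$$
g_1e_1-e_1=(g^{-1}z)(age_1).
$$
So $L(g_1)\sub L_1$, and $g_1\in N$ by the choice of $g$. This again contradicts Proposition~\ref{A2}.
\end{proof}

\section{Elements of small rank in an overgroup}\label{small}

Now $C$ is a simple finite-dimensional $k$-algebra. Let $W$ be its simple module. For a matrix $x$ over $C$, let $\rk x$ be the rank of the corresponding $k$-linear map between powers of $W$. This rank is a fixed multiple of $\wt x$, so Lemma~\ref{modules}(3) holds for ranks.

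Let $\rho$ be the least rank of a nonzero element of $B$. Nonzero elements of $\Lambda$ and $\Lambda'$ also have rank at least $\rho$. Moreover,
\begin{equation}\label{entries}
\text{if }\gamma\in N\text{ and }\rk\gamma_{ij}<\rho,\text{ then }\gamma_{ij}=0.
\end{equation}
Indeed, $e_{ii}\cdot\gamma e_{jj}\gamma^{-1}$ lies in $\Lambda$ and has the same rank as $\gamma_{ij}$.

\begin{prop}\label{smallrank}
If $g\in\Gamma$ and $\rk(agz)<\rho$ for a basic row $a$ and a basic column $z$, then $g\in N$.
\end{prop}

\begin{proof}
Choose $g\notin N$ and basic $a$, $z$ so that $r=\rk(agz)$ is as small as possible, and suppose that $r<\rho$. By Proposition~\ref{A2}(2), $r>0$.

We may assume that $z=e_1$. Let $U\sub W$ be the kernel of $age_1$; it has codimension $r$. All elements of $g^{-1}P(a)g$ fix $e_1U$ pointwise. Replace $g$ by one of them that is not in $N$; the row $a$ is no longer needed.

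Put $u=ge_1$ and $u'=g^{-1}e_1$. For $i\ge2$, the entries $u_i$ and $u_i'$ vanish on $U$. By the choice of $r$,
$$
\ker u_i=\ker u_i'=U\qquad(i\ge2).
$$
Let $A$ be the space of rows over $B$ with zero first entry.

{\bf Step 1.} {\it There is a nonzero $a\in A$ such that $c=au$ maps $W$ into $U$.}

Fix $w\in W\setminus U$. By $(*)$ we have
$$
\dim A=(n-1)\dim B\ge\dim W>r.
$$
So there is a nonzero $a\in A$ with $auw\in U$. After scaling $a$, we may assume that $1+e_1a\in\Gamma$. Note that $cU=0$.

The $(2,1)$ entry of $g^{-1}(1+e_1a)g$ is $u_2'c$, and it vanishes on $U+kw$. By the choice of $r$ this element lies in $N$. By \eqref{entries} we get $u_2'c=0$, that is, $cW\sub U$.

{\bf Step 2.} {\it For every $a'\in A$ and every $i\ge2$, the element $f=a'u'$ maps $a_iW$ into $U$.}

Put $v=a'g^{-1}$, so that $vu=0$ and $ve_1=f$. We have $fU=0$. Step 1 gives $fc=0$ and $uc=e_1c$.

The matrix $y=uv=g(e_1a')g^{-1}$ is admissible, and so is
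$$
y_1=(1+e_1a)\,y\,(1-e_1a)=u(1+c)(v-fa).
$$
Since $(v-fa)u=-fc=0$, we have $yy_1=y_1y=0$. Hence
$$
y-y_1=ufa-e_1c(v-fa)
$$
is admissible.

Choose $s$ with $\gamma=1+s(y-y_1)\in\Gamma$. For $j\ge2$ and $i\ne j$ we have $\gamma_{ji}=su_jfa_i$. In particular $\gamma_{21}=0$, so $\gamma\in N$ by Proposition~\ref{A2}(2). All these entries have rank at most $r$, so they vanish by \eqref{entries}. Given $i\ge2$, take $j\ne1,i$. Then $fa_iW\sub\ker u_j=U$.

{\bf Step 3.} Let $b$ be a nonzero entry of $a$.

If $bW\sub U$, then $be_{12}=ube_2^*$ is annihilated by both $e_n^*$ and $e_n^*g^{-1}$. This contradicts Proposition~\ref{disjoint}.

So there is $w'\in bW\setminus U$. For every $1+e_1a'\in P(e_1)$, the $(2,1)$ entry of $g(1+e_1a')g^{-1}$ is $u_2f$. By Step 2 it vanishes on $U+kw'$. By the choice of $r$ we get $gP(e_1)g^{-1}\sub N$, which contradicts Proposition~\ref{A2}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
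Let $\Gamma_0$ be the intersection of all $\Gamma$-conjugates of $N$. Let $b\in B$ have rank $\rho$, and let $x=h(be_{ij})h^{-1}$ with $h\in\GL(n,B)$ and $i\ne j$. We claim that $1+sx\in\Gamma_0$ whenever $1+sx\in\Gamma$.

Indeed, let $y$ be a $\Gamma$-conjugate of $x$. By Lemma~\ref{modules}(3) there is a basic row $a$ with $\rk(ay)<\rho$. Take a basic column $z$ with $az=0$. Then $\rk(a(1+sy)z)<\rho$, so $1+sy\in N$ by Proposition~\ref{smallrank}.

{\bf Case 1.} $b\in\rad B$.

By Lemma~\ref{minimal}(2), the group $\Gamma$ acts irreducibly on $W^n$. By Clifford's theorem, $W^n$ is a semisimple $\Gamma_0$-module. The group $\Gamma_0$ preserves the filtration by the subspaces $(\rad\Lambda)^lW^n$, so it acts faithfully on the associated graded space. But $1+sx$ acts there trivially, a contradiction.

{\bf Case 2.} $b\notin\rad B$.

The left ideal $Bb$ contains a nonzero idempotent, so we may assume that $b^2=b$.

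By Lemma~\ref{modules}(3), an element of $\Lambda'$ of rank at most $\rho$ is annihilated by a basic row and by a basic column of $\Lambda'$. If it is also annihilated by a basic row or column of $\Lambda$, then it is zero by Proposition~\ref{disjoint}. We use this observation twice.

Let $y\in\Lambda'$. Since $\Gamma_0$ normalises $\Lambda'$, formula \eqref{polar} shows that $by_{21}b\,e_{13}+by_{31}b\,e_{12}\in\Lambda'$. This element vanishes by the observation. Permuting the indices, we get $by_{ij}b=0$ for $i\ne j$.

Therefore $\Lambda'$ is stable under ring commutators with the matrices $be_{ij}$. Commuting $y$ first with $be_{12}$ and then with $be_{23}$, we obtain
$$
(ye_1-e_1by_{22})\,b\,e_3^*\in\Lambda'.
$$
This element also vanishes by the observation. So $\Lambda'$ preserves $e_1bW$. By a change of basis, it preserves $zbW$ for every basic column $z$.

These subspaces span $(BbW)^n$, which is thus stable under both $\Lambda$ and $\Lambda'$. Hence $BbW=W$. Taking $z=e_2$ and $z=e_1\beta+e_2$, we get $y_{31}\beta b=0$ for all $\beta\in B$. So $y_{31}=0$ for all $y\in\Lambda'$. By Proposition~\ref{A2}(2) we have $\Gamma\cap\Lambda'\le N$, which contradicts Proposition~\ref{transporter}.
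\end{proof}

\section{Finishing the proof of Theorem 1}

Let $E(n,S)\le H\le G$ and $B=\lev(H)$. By Theorem~\ref{normaliser}, it suffices to prove that $H$ normalises $\Mat_n(B)$.

{\bf Case 1.} The ring $R$ is Noetherian. Here we use the hypothesis on the fibres only at the associated primes of $M/B$.

The $H$-conjugates of $\Mat_n(B)$ generate an algebra $\Mat_n(C)$ with $B\sub C\sub M$. Suppose that $C\ne B$, and let $\p$ be a minimal prime in the support of $C/B$. It is an associated prime of $M/B$. Let $\Gamma$ be the image of $H$ in $\GL(n,M_\p)$.

The local level of $\Gamma$ is $B_\p$. Indeed, suppose that $g\in H$ has the same image as $t_{12}(c)$, where $c\in M$. Then $g=t_{12}(c)h$, where $s(h-1)=0$ for some $s\notin\p$. So $h$ commutes with $t_{23}(s)$, and $t_{13}(sc)=[g,t_{23}(s)]\in H$.

The module $C_\p/B_\p$ has finite length. By the Artin--Rees lemma, for large $l$ the ideal $I=C_\p\cap\p^lM_\p$ of $C_\p$ is contained in $B_\p$.

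The only simple module over $M_\p/\p^lM_\p$ is $S\otimes k(\p)$, and its $S$-submodules are generated by $n-1$ elements. So Theorem~\ref{local} applies to the image of $\Gamma$ modulo $\p^lM_\p$. Hence the local level of that image contains the image of $C_\p$.

Thus for each $c\in C_\p$ some $g\in\Gamma$ is congruent to $t_{12}(sc)$ modulo $\p^lM_\p$, with $s\notin\p$. For $r\in R$, the commutator $[g,t_{23}(r)]$ lies in $\Gamma\cap\GL(n,C_\p)$ and is congruent to $t_{13}(src)$ modulo $I$. Applying Lemma~\ref{reduction} to the group $\Gamma\cap\GL(n,C_\p)$, we get $c\in B_\p$. This contradicts the choice of $\p$.

{\bf Case 2.} The ring $R$ is arbitrary.

Take $R_0$, $S_0$ and $M_0$ as in Subsection~\ref{models}. The group $H_0=H\cap\GL(n,M_0)$ has level $B_0=B\cap M_0$. It suffices to show that Case 1 applies to each $H_0$.

Let $\p$ be the annihilator in $R_0$ of an element of $M_0/B_0$, and suppose that $\p$ is prime. Let $J$ be the annihilator in $R$ of the same element of $M/B$. Then $R_0/\p$ embeds into $R/J$, so some prime $\mathfrak q$ of $R$ lies over $\p$. The fibre of $S$ at $\mathfrak q$ is obtained from the fibre of $S_0$ at $\p$ by a field extension.

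A finite-dimensional module $X$ over a finite-dimensional algebra is generated by $n-1$ elements if and only if
$$
\dim\Hom(X,Y)\le(n-1)\dim Y
$$
for all finite-dimensional $Y$; for the ``if'' part it is enough to take $Y$ simple. This condition descends along field extensions. Hence the fibre of $S_0$ at $\p$ satisfies the hypothesis. Theorem~\ref{sandwich} is proved.

\section{The proof of Theorem 3 and its corollary}

\begin{proof}[Proof of Theorem~\ref{converse}]
Put $k=R/\m$ and $F=S/\m S$. By hypothesis, $F$ has ideals $P_1\sub P_0$ with $P_0/P_1\simeq L^n$, where $L$ is a residue field of $F$. The group $E(n,S)$ acts on
$$
Q=P_0^{\oplus n}/P_1^{\oplus n}=L^n\otimes_LL^n
$$
as $\SL(n,L)\otimes1$. Let $\Delta$ be the group generated by $\SL(n,L)\otimes1$ and the flip of the two factors. Let $H$ consist of those $g\in G$ whose reduction modulo $\m$ preserves $P_0^{\oplus n}$ and $P_1^{\oplus n}$ and induces an element of $\Delta$ on $Q$. Then $E(n,S)\le H$.

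The map $H\to\Delta$ is onto. Indeed, $E(n,M)$ maps onto $\SL_k(F^n)$. Also $\dim Q<\dim F^n$, because $F$ is a cyclic module and $L^n$ is not. So the determinant can be corrected outside $Q$.

Suppose that $E(n,B)$ is a normal subgroup of $H$ for some ring $B\supseteq S$. Then $B$ preserves $P_0$ and $P_1$. The image of $E(n,B)$ in $\Delta$ is $E(n,B_1)$, where $B_1$ is the image of $B$ in $\End_k(L^n)$. Being normal in $\Delta$, this group contains $1\otimes\SL(n,L)$. Hence $B_1\supseteq\Mat_n(L)$, and so $\Delta\ge\SL(n^2,L)$. This is impossible, because $\Delta$ preserves the set of decomposable tensors.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{criterion}]
(1) If $n\ge m$, then Theorem~\ref{sandwich} applies. If $n<m$, apply Theorem~\ref{converse} to $S=R\oplus R^{m-1}$, where the second summand is an ideal with zero multiplication.

(2) By Theorems~\ref{sandwich} and~\ref{converse}, it suffices to show that $d=d(S/R)$ is attained at a maximal ideal.

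Consider the primes whose geometric fibre has ideals $P_1\sub P_0$ such that $P_0/P_1$ has dimension $d$ and the algebra acts on it by scalars. This set of primes is nonempty. It is the image of a closed subscheme of a finite union of flag schemes, so it is closed. Thus it contains a maximal ideal $\m$.

Let $F$ be the geometric fibre at $\m$, and let $J=\rad F$. The function $\mu(P)=\dim P/JP$ on the ideals of $F$ satisfies
$$
\mu(P+P')+\mu(P\cap P')\ge\mu(P)+\mu(P'),
$$
because $J(P\cap P')\sub JP\cap JP'$ (compare \cite{IW}). So there is a largest ideal $P$ that maximises $\mu$. It maximises $\mu$ in each local factor of $F$, so it needs at least $d$ generators. It is also Galois invariant. Since $R/\m$ is perfect, $P$ comes from an ideal of $S/\m S$, which again needs at least $d$ generators.
\end{proof}

\section{Overgroups of arithmetic subgroups}

Theorem~\ref{local} requires only transvections whose parameters are divisible by some $s$. So it also applies to subgroups of finite index. We use the following known fact \cite{BMS,T}. If $L$ is a number field, $l\ge3$ and $s$ is a nonzero integer, then the elementary transvections with parameters in $s\cO_L$ generate a subgroup of finite index in $\SL(l,\cO_L)$.

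\begin{cor}
Let $F$ be a number field of degree $m$, and let $n\ge3$. Suppose that $\Gamma\le\GL(nm,\Q)=\Aut_\Q(F^n)$ contains a subgroup of finite index of $\SL(n,\cO_F)$. Then there is a subfield $L\sub F$ such that $\Gamma$ acts $L$-semilinearly and, in an $L$-basis of $F^n$, contains a subgroup of finite index of $\SL(n[F:L],\cO_L)$.

In particular, a Zariski dense subgroup of $\SL(nm,\Z)$ that contains a subgroup of finite index of $\SL(n,\cO_F)$ has finite index.
\end{cor}

\begin{proof}
Take $R=\Z$, $\p=0$ and $C=\End_\Q(F)$. The local level $B$ of $\Gamma$ contains $F$, so $F$ is a simple $B$-module and $(*)$ holds. By the density theorem, $B=\End_L(F)$ for the subfield $L=\End_B(F)$ of $F$. By Theorem~\ref{local}, $\Gamma$ normalises $\Mat_n(B)$, and hence its centre $L$.

Choose an $L$-basis of $F$. For some $s\ne0$, the group $\Gamma$ contains all elementary transvections with parameters in $s\cO_L$ that lie outside the $n$ diagonal blocks. Their commutators give the transvections inside the blocks, with parameters in $s^2\cO_L$. Now apply the fact quoted above.

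Finally, if $L\ne\Q$, then the normaliser of $L$ in $\SL_{nm}$ is a proper algebraic subgroup. So Zariski density forces $L=\Q$.
\end{proof}

\end{document}
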